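# An unbiased and asymptotically optimal approximate Hamiltonian-based anharmonic free energy estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anharmonic free energies are commonly obtained by sampling with a cheap Hamiltonian and recalculating a small number $K$ of configurations with an accurate one. The estimators in use either keep a bias that more sampling does not remove, or rely on weights whose variance grows exponentially with the number of atoms. In this paper an estimator with neither drawback is constructed. The recalculated forces are fed back into repeated runs of the cheap trajectory, and the differences between successive runs are combined in a multilevel sum. Under derivative bounds that hold at all sizes for sufficiently weakly anharmonic crystals, acoustic phonons included, the estimator is proved to be exactly unbiased. Its leading variance is that of a plain average of $K$ energy differences, with remainder constants independent of system size, and this leading term is shown to be optimal. It is also shown that both the forces and the feedback are needed for the error per atom to vanish in the thermodynamic limit. All results are analytical.

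## I. INTRODUCTION

Comparing crystalline phases from first principles calls for free energies accurate to about 1 meV/atom, which is expensive to reach by molecular dynamics (MD) with converged density functional theory. The usual remedy is to sample with an approximate potential $U_1'$ and recalculate $K$ configurations with the accurate potential $U_1$. The energy differences are then averaged directly, as in upsampled thermodynamic integration using Langevin dynamics (UP-TILD) [1,2], used as exponential weights [3], or inserted into free energy perturbation (FEP) or its second order cumulant expansion (FEP-$\mathcal N$) [4].

Metsanurk [5] compared these estimators for 54 atoms of tungsten. UP-TILD had a bias that did not decrease with sampling, whereas the weighted averages removed most of it at the price of a larger variance. The small bias of FEP was attributed to the small cell. For the worst approximation the variance $v$ of $(U_1-U_1')/k_BT$ was 1.4, and it rose to 3.3 with 128 atoms. Direct upsampling from machine-learned potentials [6] reduces $v$ per atom, but it ends with a perturbative estimate and thus has the same dependence on size.

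Rigorous results are available for well-conditioned convex potentials with $d$ degrees of freedom. A free energy can be found to within $\varepsilon k_BT$ from $\tilde O(d^{4/3}/\varepsilon^2)$ force evaluations [7]. Unbiased averages cost $O(d^{1/4})$ evaluations per effective sample, and size-independent bounds are known for product distributions [8]. The cost of one approximate sample has recently been reduced to $C_\eta d^\eta$ for every $\eta>0$ [9]. These results need less smoothness than is assumed here, but for interacting systems their overhead per sample grows with $d$.

In this paper an estimator, referred to as *iterated upsampling*, is constructed whose overhead does not grow with $d$ and tends to zero as $U_1'$ improves. Let $\delta$ be the relative error of the force constants of $U_1'$, so that $v=O(d\delta^2)$, and let $r\ge2$ measure the smoothness of the potentials. With $K_0$ ordinary recalculations and on average $K_1$ additional ones, the estimator has zero bias and

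$$
\operatorname{var}\Delta\hat F\le\frac{v}{K_0}+C\left(\frac{d\delta^4}{K_1}+\frac{d^2\delta^4}{K_1^{\,r}}\right),\tag{1}
$$

where $C$ does not depend on $d$, $\delta$ or the budget.

Several ingredients are known. These are multilevel sums and their randomized debiasing [8,10], debiased thermodynamic integration [11], Picard iteration for hybrid Monte Carlo [12], iterative correction of cheap trajectories [13] and randomized quadrature [14]. The new step is to prove that the differences between levels self-average in an interacting system. The estimator is first defined and analyzed. It is then compared with the earlier ones and with lower bounds that apply to arbitrary estimators.

## II. THEORY AND SETUP

### A. Free energy estimators

Energies are given in units of $k_BT$. The coordinates $x\in\mathbb R^d$ are the normal modes of a harmonic reference, scaled so that $U_0=|x|^2/2$, and

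$$
U_1'=\tfrac12|x|^2+W(x),\qquad U_1=U_1'+D(x).
$$

Since $F_1'-F_0$ involves only cheap potentials, the quantity to be estimated is

$$
\Delta F=F_1-F_1'=\int_0^1\langle D\rangle_\xi\,d\xi,\tag{2}
$$

where $\langle\cdot\rangle_\xi$ is the canonical average for $U_1'+\xi D$. The variance of $D$ at $\xi=0$ is $v$. A *recalculation* returns $D$ and $\nabla D$ at one configuration. Only recalculations are counted as cost, and the cheap dynamics is taken to be exact and fully equilibrated.

A trajectory consists of segments of duration $\pi/2$, labeled $j=0,1,\dots$ backwards from the last one. With independent standard Gaussian velocities $g_j$ and an applied force $-\phi$, it obeys

$$
\ddot x_j=-x_j-\nabla W(x_j)-\phi_j(t),\qquad x_j(0)=x_{j+1}(\pi/2),\qquad \dot x_j(0)=g_j.\tag{3}
$$

For $\phi=\xi\nabla D(x)$ this is hybrid Monte Carlo with exact dynamics, and the trajectory is denoted by $x$.

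To approximate it, an integer $r\ge2$, a number $\rho\in(0,1)$ and $r$ interpolation nodes with Lebesgue constant $\Lambda$ are fixed. At level $\ell$, segment $j$ is divided into $J_{\ell j}=\lfloor2^{\ell-1}\rho^j\rfloor$ equal cells. The operator $\Pi_\ell$ replaces a function of time by its interpolating polynomial on each cell, and by zero where $J_{\ell j}=0$. In particular $\Pi_0=0$.

The run $x^{(0)}$ is the cheap trajectory, with $\phi=0$. The run $x^{(\ell)}$ uses the same velocities and

$$
\phi=\xi\,\Pi_\ell\nabla D(x^{(\ell-1)}).\tag{4}
$$

The forces are thus recalculated on snapshots of the previous run, which can be done in parallel. The end points of $x$ and $x^{(\ell)}$ are denoted by $X$ and $X^{(\ell)}$, and

$$
Z_\ell(\xi)=D(X^{(\ell)})-D(X^{(\ell-1)}),\qquad \mu_\ell(\xi)=E[Z_\ell(\xi)].
$$

One value of $Z_\ell$ costs at most $r2^\ell/(1-\rho)+2$ recalculations.

To integrate $\mu_\ell$, the interval $[0,1]$ is divided into $s$ equal cells. Let $\xi_{i1},\dots,\xi_{ir}$ be the nodes in cell $i$, let $L_{ia}$ be their Lagrange polynomials with cell averages $\bar L_a$, and let $\xi_{i0}$ be uniformly distributed in the cell. Then

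$$
Q_\ell(s)=\frac1s\sum_{i=1}^s\Big\{Z_\ell(\xi_{i0})+\sum_{a=1}^r\big[\bar L_a-L_{ia}(\xi_{i0})\big]Z_\ell(\xi_{ia})\Big\},\tag{5}
$$

with all random inputs independent, has the expectation $\int_0^1\mu_\ell\,d\xi$.

Finally, let $N_\ell=N2^{-(1+1/r)\ell}$. If $N_\ell\ge1$, then $\hat Y_\ell=Q_\ell(\lceil N_\ell\rceil)$. Otherwise $\hat Y_\ell$ equals $Q_\ell(1)/N_\ell$ with probability $N_\ell$, and is zero and not computed in the remaining cases. The estimator is

$$
\Delta\hat F=\frac1{K_0}\sum_{i=1}^{K_0}D(X_i)+\sum_{\ell\ge1}\hat Y_\ell,\tag{6}
$$

where the $X_i$ are independent samples from $U_1'$ and all terms are independent. The first sum is plain upsampling. Since $\sum_\ell2^\ell N_\ell$ converges, the expected cost of the second is at most $C_0N$ for a constant $C_0\geq 1$, and $N=K_1/C_0$ is chosen.

### B. Potentials

The conditions are stated using norms

$$
\|a\|_{(1)}\ge\|a\|_{(2)}\ge\dots\ge\|a\|_{(r)}=d^{-1/2}|a|.
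$$

The simplest example is $\|a\|_{(k)}=(d^{-1}\sum_i|a_i|^{2r/k})^{k/2r}$. It is assumed that $W$ and $D$ have $r+1$ continuous derivatives and that, for some $\theta<1$ and $M$ and all $x$, the following hold.

**(A1)** In each of the norms, $\nabla^2W(x)$ has operator norm at most $\theta$ and $\nabla^2D(x)$ at most $\delta$, where $\delta\le2^{-r-2}(1-\theta)/\Lambda$.

**(A2)** For $m\ge2$ and $k=k_1+\dots+k_m\le r$,
$$
\|\nabla^{m+1}W(x)[a_1,\dots,a_m]\|_{(k)}\le M\prod_i\|a_i\|_{(k_i)},
$$
and the same holds for $D$ with $M\delta$ in place of $M$.

**(A3)** $E\|g_0\|_{(1)}\le M$, $\|\nabla W(0)\|_{(1)}\le M$ and $\|\nabla D(0)\|_{(1)}\le M\delta$.

The grid parameter is set by $\rho^{2r}=(1+\theta)/2$. From here on $C$ denotes constants that depend only on $r$, $\theta$, $M$ and the nodes. For $r=2$ and linear interpolation, the restriction on $\delta$ is $\delta\le(1-\theta)/16$.

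Two examples are relevant. The first is the *harmonic family*, in which $W=0$ and $D=x^THx/2$ with spectral norm $\|H\|\le\delta$. For small $\delta$ it satisfies the conditions with every norm equal to $d^{-1/2}|a|$, $\theta=0$ and $M=1$.

The second is a periodic Bravais crystal with fixed center of mass. Let the reference have a finite range and a dynamical matrix $\hat\Phi(\mathbf q)\ge c|\mathbf q|^2$. Let $W$ and $D$ be sums of identical site energies that depend on the relative displacements of finitely many neighbors and have bounded derivatives of orders $2$ to $r+1$. The $n_b$ relative displacements, with $d\le n_b=O(d)$, form a vector $Rx$. Its units can be chosen independently of size so that $\|R\|\le1$.

The matrix $P=RR^T$ is a Fourier multiplier proportional to $\hat B\hat\Phi^{-1}\hat B^\dagger$, where $\hat B=O(|\mathbf q|)$ is the symbol of the finite differences. Its $n$th derivatives are $O(|\mathbf q|^{-n})$, also after a smooth cutoff below the smallest nonzero wave vector. By the Mikhlin multiplier theorem and its transference to periodic lattices [15], the $\ell^p$ operator norms of $P$ for $2\le p\le2r$ are at most a size-independent $c_r\ge1$. Such bounds have been used for gradient models in Ref. [16]. Now take

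$$
\|a\|_{(k)}=\max\Big\{d^{-1/2}|a|,\ \Big(n_b^{-1}\sum_b|(Ra)_b|^{2r/k}\Big)^{k/2r}\Big\}.
$$

If $W''$ is the Hessian with respect to the relative displacements, then $R\nabla^2W\,a=PW''Ra$. Hence $\theta$ can be taken as $c_r$ times the largest absolute row sum of $W''$, and likewise $\delta$ for $D$. Condition (A2) follows in the same way from Hölder's inequality. Condition (A3) holds because each $(Rg_0)_b$ has variance at most one and the forces vanish on the ideal lattice. A crystal with sufficiently small anharmonic stiffness and stiffness error therefore satisfies the conditions at every size, although its acoustic frequencies tend to zero.

### C. Uncertainties of the estimators

The analysis rests on three bounds, each uniform in $\xi\in[0,1]$:

$$
\big|E[D(X^{(\ell)})]-\langle D\rangle_\xi\big|\le Cd\delta^2\,2^{-r\ell},\tag{7a}
$$
$$
|\partial_\xi^r\mu_\ell(\xi)|\le Cd\delta^2,\tag{7b}
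$$
$$
\operatorname{var}Z_\ell(\xi)\le Cd\delta^4\,4^{-\ell}.\tag{7c}
$$

The last one is the self-averaging property. Bounding the variance by the mean square, as is usual in multilevel methods, would give $d^2$ instead of $d$.

*Integral form.* Variation of constants turns Equation 3 into

$$
x=\gamma[g]-\mathcal A[\nabla W(x)+\phi],\qquad \gamma[g]_j(t)=g_{j+1}\cos t+g_j\sin t,
$$
$$
(\mathcal Af)_j(t)=\cos t\int_0^{\pi/2}\cos\tau\,f_{j+1}(\tau)\,d\tau+\int_0^t\sin(t-\tau)f_j(\tau)\,d\tau.
$$

The kernel of $\mathcal A$ is nonnegative and has total weight $\cos t+(1-\cos t)=1$, so it is an average over earlier times.

One more vector norm is needed, namely $\|b\|_*=\sup\{d^{-1}a\cdot b:\|a\|_{(1)}\le1\}$, which is at most $\|b\|_{(r)}$. Because derivative tensors are symmetric, (A1) also holds in this norm, and (A2) gives

$$
\|\nabla^3W[a,b]\|_*\le M\|a\|_{(1)}\|b\|_{(r)},\tag{8}
$$

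with $M\delta$ for $D$.

For any of the vector norms and $0\le n\le2r$, let $\|f\|_n=\sup_{j,t}\rho^{nj}\|f_j(t)\|$. This is written $\|f\|_{(k),n}$ or $\|f\|_{*,n}$ when the vector norm matters. In these norms $\mathcal A$ is bounded by $\rho^{-2r}$ and $\Pi_\ell$ by $\Lambda$. Since $\theta+\delta<\rho^{2r}$, all the fixed point equations below are contractions and have unique solutions of finite norm.

*Stability.* Suppose that paths of finite norm satisfy

$$
y^{(\ell)}=a-\mathcal A\big[f^{(\ell)}+\Pi_\ell\tilde f^{(\ell)}+h^{(\ell)}\big],\tag{9}
$$

where $\|f^{(\ell)}\|_n\le\theta\|y^{(\ell)}\|_n$ and $\|\tilde f^{(\ell)}\|_n\le\delta\|y^{(\ell-1)}\|_n$. With $\kappa=\rho^{2r}-\theta=(1-\theta)/2$, taking norms and using (A1) gives

$$
\|y^{(\ell)}\|_n\le2^{-r-1}\|y^{(\ell-1)}\|_n+\kappa^{-1}\big(\|a\|_n+\|h^{(\ell)}\|_n\big).
$$

The first term is absent for $\ell=0$. By induction, for $0\le i\le r$,

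$$
\|a\|_n+\|h^{(\ell)}\|_n\le B2^{-i\ell}\ \text{ for all }\ell\quad\Longrightarrow\quad\|y^{(\ell)}\|_n\le2\kappa^{-1}B2^{-i\ell}.\tag{10}
$$

*Interpolation.* If $J_{\ell j}\ge1$, the cells of segment $j$ have length at most $2\pi2^{-\ell}\rho^{-j}$. If $J_{\ell j}=0$, then $2^{1-\ell}\rho^{-j}>1$. Taylor's theorem in the former case and the size of $f$ itself in the latter give, for $1\le i\le r$,

$$
\|(\Pi_\ell-1)f\|_{n+i}\le C2^{-i\ell}\big(\|f\|_n+\|\partial_t^if\|_n\big).\tag{11}
$$

*The mean.* Let $\Gamma=1+\sup_j\rho^j\|g_j\|_{(1)}$. All moments of a norm of a Gaussian vector are comparable [17], so by (A3) every moment of $\Gamma$ used below is at most $C$. The contraction property and Equation 10 give

$$
\|x\|_{(1),1}+\|x^{(\ell)}\|_{(1),1}\le C\Gamma.
$$

The stationary hybrid Monte Carlo chain for $U_1'+\xi D$ solves the same equation as $x$. Its segments are identically distributed and, by conservation of energy, their maximal norms have a finite mean. It therefore has a finite norm almost surely, and by uniqueness $X$ is canonically distributed.

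Integrating Equation 3 once gives $\|\dot x\|_{(1),1}\le C\Gamma$. By the chain rule, the $k$th time derivative of $\nabla W(x)$ is a sum of terms $\nabla^{m+1}W[\partial_t^{k_1}x,\dots,\partial_t^{k_m}x]$ with $\sum k_i=k$, and similarly for $D$. Repeated differentiation of Equation 3, using (A1) and (A2), thus gives by induction

$$
\|\partial_t^kx\|_{(k),k}\le C\Gamma^k,\qquad\|\partial_t^k\nabla D(x)\|_{(k),k}\le C\delta\Gamma^k,\qquad1\le k\le r.
$$

The error $e^{(\ell)}=x^{(\ell)}-x$ satisfies Equation 9 with $a=0$ and $h^{(\ell)}=\xi(\Pi_\ell-1)\nabla D(x)$. Equations 10 and 11 with $i=1$ and $i=r$ yield

$$
\|e^{(\ell)}\|_{(1),2}\le C\delta\Gamma2^{-\ell},\qquad\|e^{(\ell)}\|_{(r),2r}\le C\delta\Gamma^r2^{-r\ell}.\tag{12}
$$

Between $X$ and $X^{(\ell)}$ the bound $\|\nabla D\|_{(1)}\le C\delta\Gamma$ holds. Hence $|D(X^{(\ell)})-D(X)|\le Cd\delta^2\Gamma^{r+1}2^{-r\ell}$, which proves Equation 7a.

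*Dependence on $\xi$.* The parameter $\xi$ affects only finitely many segments of $x^{(\ell)}$, so $z_k^{(\ell)}=\partial_\xi^kx^{(\ell)}$ exists for $k\le r$ by the standard theory of differential equations. It satisfies Equation 9 with $a=0$, $f^{(\ell)}=\nabla^2W(x^{(\ell)})z_k^{(\ell)}$ and $\tilde f^{(\ell)}=\xi\nabla^2D(x^{(\ell-1)})z_k^{(\ell-1)}$.

The source $h^{(\ell)}$ consists of $k\Pi_\ell\partial_\xi^{k-1}\nabla D(x^{(\ell-1)})$ and of the chain rule terms with $m\ge2$. These contain only derivatives of order below $k$. Induction on $k$, with (A2) and Equation 10 for $i=0$, gives $\|z_k^{(\ell)}\|_{(k),k}\le C\delta\Gamma^k$.

The Leibniz rule is now applied to $\partial_\xi D(X^{(\ell)})=\nabla D(X^{(\ell)})\cdot\partial_\xi X^{(\ell)}$. Both factors of each term carry a factor $\delta$, so $|\partial_\xi^rD(X^{(\ell)})|\le Cd\delta^2\Gamma^{r+1}$. Taking expectations proves Equation 7b.

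*The variance.* Let $u=(u_j)$ be a variation of finitely many velocities with $\sum_j|u_j|^2=1$. It affects finitely many segments, and the derivative of $x^{(\ell)}$ along it satisfies

$$
y^{(\ell)}=\gamma[u]-\mathcal A\big[\nabla^2W(x^{(\ell)})y^{(\ell)}+\xi\Pi_\ell\{\nabla^2D(x^{(\ell-1)})y^{(\ell-1)}\}\big].
$$

This is compared with the solution of

$$
y=\gamma[u]-\mathcal A[\nabla^2W(x)y+\xi\psi],\qquad\psi=\nabla^2D(x)y.
$$

Since $\|\gamma[u]\|_{(r),0}\le d^{-1/2}$, the contraction property and one integration of the linearized Equation 3 give $\|y\|_{(r),0}+\|\dot y\|_{(r),0}\le Cd^{-1/2}$. From $\dot\psi=\nabla^3D[\dot x,y]+\nabla^2D\,\dot y$ and Equation 8 it follows that

$$
\|\psi\|_{*,1}+\|\dot\psi\|_{*,1}\le C\delta\Gamma d^{-1/2}.
$$

The difference $y^{(\ell)}-y$ satisfies Equation 9 with $a=0$ and

$$
h^{(\ell)}=[\nabla^2W(x^{(\ell)})-\nabla^2W(x)]y+\xi\Pi_\ell\{[\nabla^2D(x^{(\ell-1)})-\nabla^2D(x)]y\}+\xi(\Pi_\ell-1)\psi.
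$$

The first two terms are bounded by Equations 8 and 12, and the third by Equation 11. Each is at most $C\delta\Gamma d^{-1/2}2^{-\ell}$ in $\|\cdot\|_{*,2}$. By Equation 10 the same bound holds for $y^{(\ell)}-y$. With $Y^{(\ell)}$ and $Y$ denoting the end points,

$$
\begin{aligned}
|\nabla D(X^{(\ell)})\cdot Y^{(\ell)}-\nabla D(X)\cdot Y|
&\le d\|\nabla D(X^{(\ell)})\|_{(1)}\|Y^{(\ell)}-Y\|_*+d\delta\|X^{(\ell)}-X\|_{(r)}\|Y\|_{(r)}\\
&\le C\sqrt d\,\delta^2\Gamma^22^{-\ell}.
\end{aligned}
$$

Subtracting the expressions for levels $\ell$ and $\ell-1$ bounds the derivative of $Z_\ell$ in every direction $u$. Therefore

$$
\sum_j|\nabla_{g_j}Z_\ell|^2\le Cd\delta^4\Gamma^44^{-\ell}.
$$

The Gaussian Poincaré inequality, $\operatorname{var}Z\le E\sum_j|\nabla_{g_j}Z|^2$ [17], proves Equation 7c. The corresponding inequality for the convex potential $U_1'$ gives $v\le\langle|\nabla D|^2\rangle_0/(1-\theta)\le Cd\delta^2$.

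## III. RESULTS

### A. Bias and variance of iterated upsampling

**Result 1.** *Under (A1)–(A3) and for $K_0,K_1\ge1$, the estimator in Equation 6 uses on average at most $K_0+K_1$ recalculations, has $E[\Delta\hat F]=\Delta F$ and satisfies Equation 1. If the levels with $N_\ell<1$ are omitted, it uses at most $K_0+K_1$ recalculations in at most $1+\log_2K_1$ parallel rounds, and Equation 1 bounds its mean square error.*

By Equation 7a, $|\mu_\ell|\le Cd\delta^22^{-r\ell}$ and $\sum_\ell\mu_\ell(\xi)=\langle D\rangle_\xi-\langle D\rangle_0$. The expectations of the terms of Equation 6 therefore add up to Equation 2.

For the variance of $Q_\ell(s)$, first condition on the points $\xi_{i0}$. The weights in Equation 5 are bounded, so by Equation 7c the conditional variance is at most $Cd\delta^44^{-\ell}/s$. The conditional mean is a constant plus the average of $s$ independent values of the interpolation error of $\mu_\ell$. By Equations 7a and 7b, that error is at most $Cd\delta^2\min(s^{-r},2^{-r\ell})$. Consequently

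$$
\operatorname{var}\hat Y_\ell\le\frac{C}{N_\ell}\Big[d\delta^44^{-\ell}+d^2\delta^4\min\big(N_\ell^{-2r},4^{-r\ell}\big)\Big].\tag{13}
$$

This also holds for $N_\ell<1$, because then $\operatorname{var}\hat Y_\ell\le E[Q_\ell(1)^2]/N_\ell$.

The first terms of Equation 13 sum to at most $Cd\delta^4/N$, since $1+1/r<2$. The second terms increase geometrically up to the point where $N_\ell=2^\ell$ and decrease geometrically after it. At that point $2^{(2r+1)\ell}=N^r$, so their sum is at most $Cd^2\delta^4/N^r$. This proves Equation 1. It also shows that the series converges in mean square, which justifies adding the expectations.

The omitted levels of the truncated estimator have $2^\ell>N^{r/(r+1)}$. Its squared bias is thus at most $Cd^2\delta^4N^{-2r^2/(r+1)}$, which is covered by the last term of Equation 1. Level $\ell$ needs $\ell+1$ rounds, which completes the proof.

Two divisions of a total budget $K$ are of interest. An equal division gives

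$$
\frac{\mathrm{RMSE}}{d}\le C\left(\frac{\delta}{\sqrt{dK}}+\frac{\delta^2}{K^{r/2}}\right),\tag{14}
$$

where RMSE is the root mean square error. Any prescribed accuracy per atom is therefore reached with a number of recalculations that is bounded independently of the system size.

Alternatively, let

$$
\epsilon=\delta+\left(\frac{d\delta^2}{K^{r-1}}\right)^{1/(r+1)}+\frac1K.
$$

If $\epsilon\le1/4$, taking $K_1=\lceil\epsilon K\rceil$ and using $v\le Cd\delta^2$ gives

$$
\mathrm{RMSE}^2\le\frac{v+C\epsilon\,d\delta^2}{K}.\tag{15}
$$

When $v$ is of order $d\delta^2$, removing the bias thus increases the variance of plain upsampling by only a fraction $O(\epsilon)$, however large the system is.

### B. Comparison to UP-TILD and FEP

The earlier estimators can be evaluated exactly for an Einstein crystal with a wrong spring constant, $W=0$ and $D=\delta|x|^2/2$. In this case $\Delta F=(d/2)\ln(1+\delta)$, $v=d\delta^2/2$ and $\langle e^{-tD}\rangle_0=(1+t\delta)^{-d/2}$.

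With the reference $\omega|x|^2/2$, the UP-TILD correction converges to $(d\delta/2)\ln\omega/(\omega-1)$. Its bias is extensive unless $\omega=1+\delta$, that is, unless the reference is the accurate potential itself. This agrees with the finding of Ref. [5] that the reference should be fitted to $U_1$. The other entries of Table I follow from the cumulants and the exponential moments of $D$.

**TABLE I.** Large-$K$ bias and variance for the Einstein crystal. The weighted averages of Refs. [3,5] contain the same exponential weights as FEP at the end of the integration path.

| Estimator | Bias | $K\times$ variance |
|---|---|---|
| UP-TILD, $\omega=1$ | $d\delta^2[1+O(\delta)]/4$ | $v$ |
| FEP-$\mathcal N$ | $-d\delta^3[1+O(\delta)]/6$ | $v[1+O(\delta)]+v^2/2$ |
| FEP | tends to 0 | $e^{v[1+O(\delta)]}-1$ |
| Iterated upsampling | 0 for every $K$ | $v[1+O(\epsilon)]$ |

### C. The smallest achievable error

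It remains to be seen whether another use of the same budget could do better than Equation 15. In the harmonic family $\Delta F=\frac12\operatorname{tr}\ln(I+H)$ and $v=\frac12\operatorname{tr}H^2$. Let $\mathcal H$ be the subfamily with $v\le\bar v=d\delta^2/10$.

**Result 2.** *Let $\delta\to0$ and $K/d\to0$. Every estimator that uses at most $K$ recalculations, at configurations chosen in any adaptive and random manner, has a worst-case mean square error over $\mathcal H$ of at least $[1-o(1)]\bar v/K$.*

The argument follows those used for matrix–vector queries [18]. Let $H=\sigma(G+\nu I)$, where $G$ is a symmetric Gaussian matrix with variances $1/d$ off the diagonal and $2/d$ on it. Take $\sigma^2=(1-\eta)\delta^2/5$ and $\nu=\zeta\sqrt{2/(dK)}$, where $\zeta$ is a centered Gaussian with variance $\tau^2$, and $\eta\in(0,1)$ and $\tau$ are fixed. Since $\|G\|\to2$ and $d^{-1}\operatorname{tr}G^2\to1$ in probability, $H\in\mathcal H$ with probability tending to one.

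A recalculation at $u$ reveals only $Hu$, so the configurations can be taken to be orthonormal. Given the earlier results, the restriction of $G$ to the orthogonal complement of the earlier configurations is again Gaussian with the same variances. Each recalculation therefore supplies one new observation $u^THu/\sigma$, with mean $\nu$ and variance $2/d$. The other components of $Hu$ are either already known or independent of $\nu$. After $K$ steps the conditional distribution of $\zeta$ is Gaussian with variance $\tau^2/(1+\tau^2)$.

With $w^2=\sigma^2d/(2K)=(1-\eta)\bar v/K$, the mean value theorem gives, with probability tending to one,

$$
\Delta F=\tfrac12\operatorname{tr}\ln(I+\sigma G)+w\zeta[1+O(\delta)].
$$

The logarithm can be extended outside $[-\delta,\delta]$ to a Lipschitz function. The Poincaré inequality then shows that the first term differs from a constant by $O(\sigma)$ in probability. As $\sigma/w=\sqrt{2K/d}\to0$, the ratio $\Delta F/w$ equals a constant plus $\zeta$, up to a term that vanishes in probability.

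For the bounded loss $\min(\text{error}^2/w^2,T^2)$, these vanishing terms and the event $H\notin\mathcal H$ contribute $o(1)$. The best estimate of a Gaussian variable under this loss is its conditional mean. Letting $T\to\infty$, $\tau\to\infty$ and $\eta\to0$ proves the result.

Equation 15 attains this bound, including its constant, whenever in addition $K\to\infty$ and $K^{r-1}\gg d\delta^2$. Since $r$ can be any fixed integer, this covers budgets from any positive power of $d$ up to $o(d)$.

### D. The need for forces and feedback

Iterated upsampling differs from the estimators of Ref. [5] in using the forces and in letting them influence the later configurations. Neither feature can be dropped.

**Result 3.** *Let $\delta<1$ be fixed, let $d\to\infty$ through multiples of 15 and let $K^3/d\to0$. Over the harmonic family, the worst-case value of $\mathrm{RMSE}/d$ is at least*

*(i) $[1-o(1)]\delta^3/24$ for every estimator that uses $K$ accurate energies, even at adaptively chosen configurations;*

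*(ii) $[1-o(1)]\delta^5/160$ for every estimator that uses $K$ accurate energies and forces at configurations chosen without the accurate results.*

The proof uses moment matching, as in Ref. [19]. Let $q=1$ in case (i) and $q=2$ in case (ii), and put $m=2q+1$ and $c_j=\cos(2\pi j/m)$ for $j=1,\dots,m$. Let $H_\pm$ have the eigenvalues $\pm\delta c_j$, each with multiplicity $d/m$, and uniformly random eigenvectors.

The binomial expansion of the cosine shows that $p_k=\sum_jc_j^k$ is nonnegative, vanishes for odd $k<m$ and equals $m2^{1-m}$ for $k=m$. The two spectra therefore share their first $2q$ moments, whereas

$$
\Delta F_+-\Delta F_-=\frac dm\sum_{k\ \mathrm{odd}}\frac{\delta^kp_k}{k}\ge\frac{2d}{m}\left(\frac\delta2\right)^m.\tag{16}
$$

Let $V$ consist of the first $K$ coordinate vectors. In case (i), the estimator may be given the restriction of $H$ to the span of its configurations. Conditional on that restriction, the distribution of $H$ is invariant under rotations that fix the span. Each new direction can thus be rotated to the next coordinate vector, and the data reduce to $V^THV$.

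In case (ii), the data reduce to $HV$ by rotational invariance. Given $V^THV$ and $V^TH^2V$, the last $d-K$ rows of $HV$ are uniformly distributed among the matrices with a known Gram matrix, for either sign. In both cases it therefore suffices to compare the distributions of $V^TH^kV$ for $k\le q$.

A random orthonormal frame can be written as $\Xi(\Xi^T\Xi)^{-1/2}$ with a Gaussian matrix $\Xi$. Hence, jointly in distribution,

$$
V^TH_\pm^kV=\delta^kA_0^{-1/2}A_k^\pm A_0^{-1/2},\qquad A_k^\pm=\sum_j(\pm c_j)^kS_j,
$$

where the $S_j$ are independent $K\times K$ Wishart matrices with $d/m$ degrees of freedom.

For $K^3/d\to0$, the total variation distance between each $S_j$ and the symmetric Gaussian matrix with the same mean and covariance tends to zero [20]. After this replacement $(A_0,\dots,A_q^\pm)$ is Gaussian. Its mean and covariance involve only the first $2q$ moments of the spectrum and are thus the same for both signs.

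The total variation distance $\Delta_{\rm TV}$ between the two distributions of the data consequently tends to zero. The average of the two mean square errors is at least $(1-\Delta_{\rm TV})(\Delta F_+-\Delta F_-)^2/4$, and Equation 16 gives the result.

For potentials fixed in advance, case (i) includes UP-TILD, the weighted averages, FEP, cumulant expansions of any order and direct upsampling. With a size-independent budget, each of them retains a worst-case error per atom that cannot be reduced by increasing that budget. The error in Equation 14 falls below both limits once $K$ exceeds a size-independent threshold.

## IV. CONCLUSIONS

Under the stated conditions, the choice between a biased estimator with small variance and a consistent one with large variance can be avoided. Feeding the recalculated forces back into the cheap trajectory removes the bias exactly. As the approximate potential improves and the budget grows, the variance approaches the value $v/K$ of plain upsampling, with constants that do not depend on the number of atoms. For budgets small compared with $d$ this leading term cannot be improved in the worst case. Energies alone, or forces without feedback, leave a finite worst-case error per atom in the thermodynamic limit.

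These conclusions have limits. Condition (A1) is a global convexity requirement, and it has not been verified for a real material near melting, such as the tungsten of Ref. [5]. The cost of the cheap dynamics was neglected, which suits fitted potentials better than coarsely converged electronic structure calculations. The lower bounds use nonlocal errors, so additional knowledge of $D$ may allow better estimators. Finally, the constants were not optimized and no simulations were performed. The budget at which iterated upsampling overtakes FEP-$\mathcal N$ in a particular small cell therefore remains to be determined.
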